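\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cic}{C^{\infty}_c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Domains without regular points]{Domains without regular points for higher order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Wiener test; Kellogg property; higher order elliptic operator; Green function}

\begin{abstract}
In dimension $n=2m$ the Wiener test is valid for every real homogeneous elliptic
operator of order $2m$ with constant coefficients. Maz'ya asked whether it is valid for
$n>2m$ when the fundamental solution is positive. Our first theorem gives a negative answer
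for every $m\geq 2$ and every $n>2m$, including the lowest dimension $n=2m+1$.
The operator is a product of second order operators, and the domain satisfies the Wiener
condition at all its boundary points although none of them is regular.
Our second theorem characterizes, by a maximum modulus principle, the operators for which
Kellogg's theorem and the pointwise estimate of the Green function hold in all bounded domains.
\end{abstract}

\maketitle

\section*{Introduction}

Boundary continuity of harmonic functions in a general domain is governed by two classical
theorems. Wiener's test identifies the regular boundary points, and Kellogg's theorem says
that the remaining ones form a set of zero capacity. For operators of higher order the
validity of these theorems depends on the dimension.

Let $P$ be a real homogeneous polynomial of degree $2m$ on $\R^n$, positive away from the
origin, and let $L=P(-i\nabla)$. In a bounded domain $\Omega$ we consider the problem
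\begin{equation}
\label{dir}
Lu=f , \qquad u\in H^m_0(\Omega), \qquad f\in\cic(\Omega).
\end{equation}
A point $p\in\partial\Omega$ is \emph{regular} if every solution of \eqref{dir} tends to
zero at $p$. The Wiener condition at $p$ is
\begin{equation}
\label{wiener}
\int_0^1 \capa\big(\overline{B_t(p)}\setminus\Omega\big)\, t^{2m-n-1}\,dt=\infty ,
\end{equation}
where $\capa K$ is the infimum of $\|v\|_{H^m(\R^n)}^2$ over all $v\in\cic(\R^n)$ with
$v\geq 1$ on $K$.

If $n<2m$ all boundary points are regular, by the Sobolev embedding. If $n=2m$, Maz'ya
\cite{M1,M2} proved that, whatever the operator, $p$ is regular if and only if
\eqref{wiener} holds. If $n>2m$ then $L$ has a fundamental solution $F$ which is
homogeneous of degree $2m-n$, and he proved the same equivalence under the hypothesis
\begin{equation}
\label{wp}
\int_{\R^n} F\,v\,Lv\,dx\geq c\sum_{k=1}^m\int_{\R^n}|\nabla^k v|^2|x|^{2k-n}dx ,
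\qquad v\in\cic(\R^n\setminus\{0\}).
\end{equation}
For $(-\Delta)^m$, $m\geq 2$, inequality \eqref{wp} holds exactly when $n=2m+1$, $n=2m+2$
or $(m,n)=(2,7)$. Further results on higher order equations in general domains can be
found in \cite{BM,MM}.

The first open problem listed in \cite{M2} asks whether \eqref{wp} can be replaced by
$F>0$. Some assumption is needed: Maz'ya and Nazarov \cite{MN} found a fourth order
operator in $\R^8$ for which the vertex of a thin cone is irregular, because $F$ changes
sign; see also \cite{D}. Grunau, Romani and Sweers \cite{GRS} showed that $F$ may change
sign as soon as $n\geq 2m+2$, but never for $n=2m+1$. Recently Li \cite{Li} used
capacitary potentials to construct, for the polyharmonic operator in high dimensions, a
solution which is unbounded near a point satisfying \eqref{wiener}. So the answer to
Maz'ya's question is negative in high dimensions. Neither type of example can exist when
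$n=2m+1$, and to our knowledge no failure of the Wiener test was known in that dimension
for any operator of our class.

We prove two theorems. The first answers the question in all dimensions and shows that
Kellogg's theorem fails together with Wiener's. For $m\geq 2$, $n>2m$ and $\eps>0$ we
write $x=(y,z)\in\R^3\times\R^{n-3}$ and set
\[
L_\eps=(-\Delta)^{m-1}(-\Delta_y-\eps\Delta_z).
\]

\begin{theorem}
\label{thm1}
Let $m\geq 2$ and $n\geq 2m+1$, and let $\eps>0$ be small enough. The fundamental solution
of $L=L_\eps$ is positive, and there exist $q<\infty$, a bounded domain
$\Omega\subset\R^n$ and a solution $u$ of \eqref{dir} such that for every
$p\in\partial\Omega$: \newline
{\rm (i)} the Wiener condition \eqref{wiener} holds; \newline
{\rm (ii)} $u\notin L^q(\Omega\cap B_r(p))$ for all $r>0$. \newline
In particular $\Omega$ has no regular boundary point.
\end{theorem}

By Maz'ya's theorem for $n=2m$, the range of dimensions cannot be enlarged. We make no
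attempt to find the least possible $q$.

To describe the operators for which such a domain exists, we recall a consequence of
\eqref{wp} noted in \cite{M2}: the $L$-capacitary potential $U_K$ of a compact set $K$ of
positive capacity satisfies $|1-U_K|<1$ outside $K$. We use a version of this inequality
in which $K$ is replaced by a potential. Let $\cV$ be the set of nonnegative, bounded,
measurable functions on $\R^n$ with compact support. For $V\in\cV$ let $w_V$ be the
solution of $Lw+Vw=0$ in $\R^n$ which tends to $1$ at infinity (see Section \ref{sec1}).
The condition in question is
\begin{equation}
\tag{M}\label{M}
|w_V|\leq 1 \ \text{ in } \R^n \quad\text{for all } V\in\cV .
\end{equation}

\begin{theorem}
\label{thm2}
Let $n>2m$ and let $L=P(-i\nabla)$ be any operator as above. The following are
equivalent. \newline
{\rm (i)} $L$ satisfies \eqref{M}. \newline
{\rm (ii)} There is a constant $C$ such that the Green function of every bounded domain
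satisfies
\[
|G_\Omega(x,x')|\leq C|x-x'|^{2m-n}.
\]
{\rm (iii)} In every bounded domain all solutions of \eqref{dir} are bounded. \newline
{\rm (iv)} In every bounded domain the irregular points form a set of zero capacity.
\newline
{\rm (v)} Every bounded domain has a regular boundary point. \newline
If these conditions fail, then there exist $q$, $\Omega$ and $u$ with properties
{\rm (i)} and {\rm (ii)} of Theorem \ref{thm1}.
\end{theorem}

Thus one unbounded solution in one domain forces the existence of a domain without regular
points. This applies in particular to the polyharmonic operators of \cite{Li}.

Section \ref{sec1} is devoted to Theorem \ref{thm1} and Section \ref{sec2} to Theorem
\ref{thm2}.

\section{Boundary regularity I}
\label{sec1}

Here we establish Theorem \ref{thm1}. We show that $L_\eps$ violates \eqref{M}, and then
construct the domain for an arbitrary operator which violates \eqref{M}.

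From now on $n>2m$, $\alpha=n-2m$, $B_r=B_r(0)$, and all functions are real. We write
$P(\xi)=\sum_{|\beta|=|\gamma|=m}a_{\beta\gamma}\xi^{\beta+\gamma}$ with
$a_{\beta\gamma}=a_{\gamma\beta}$ and set
\[
a(u,v)=\sum_{|\beta|=|\gamma|=m}a_{\beta\gamma}\int\partial^\beta u\,\partial^\gamma v\,dx ,
\qquad \|u\|=a(u,u)^{1/2}.
\]
On $\cic(\R^n)$ this norm is equivalent to $\|\nabla^m u\|_{L^2}$. The completion $\cH$ is
embedded in $L^{2n/\alpha}$ and in $H^m_{\rm loc}$, and
\begin{equation}
\label{sob}
\|u\|_{L^2(B_r(x))}\leq Cr^m\|u\| , \qquad u\in\cH .
\end{equation}
Extending functions by zero, we regard $H^m_0(\Omega)$ as a closed subspace of $\cH$.

The function $F$ is even, and real analytic away from the origin. Fix $\chi\in\cic(B_2)$
with $\chi=1$ near $\overline{B_1}$. If $U\in\cH$ and $LU$ is supported in
$\overline{B_1}$, then $U=F*LU$, so $U(x)=a(U,\chi F(x-\cdot))$ for $|x|\geq 3$. Hence
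\begin{equation}
\label{decay}
|\nabla^jU(x)|\leq C_j\|U\|\,|x|^{-\alpha-j}, \qquad |x|\geq 3,\quad j\geq 0 .
\end{equation}

For $V\in\cV$ and a bounded function $g$ with compact support, $R_Vg$ denotes the unique
solution $v\in\cH$ of $Lv+Vv=g$. It is continuous, by elliptic regularity. The function
$w_V$ is defined by
\[
w_V=1-R_VV .
\]
It is the only solution of $Lw+Vw=0$ with $w-1\in\cH$. If $\varphi\in\cH$ and $v\in\cH$
solves $Lv+Vv=V\varphi$, then $a(v,v-\varphi)=-\int V(v-\varphi)^2dx\leq 0$, so that
\begin{equation}
\label{contr}
\|R_V(V\varphi)\|\leq\|\varphi\| .
\end{equation}

The symbol of $L_\eps$ is $P_\eps(\xi)=|\xi|^{2m-2}(|\eta|^2+\eps|\zeta|^2)$, where
$\xi=(\eta,\zeta)\in\R^3\times\R^d$ and $d=n-3$. Since $|\eta|^{-2}$ is integrable on the
unit sphere and $n>2m$, the function $1/P_0$ is locally integrable. For $\mu\in\cic(\R^n)$
and $\eps\geq 0$ we may therefore define
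\[
G_\eps\mu(x)=(2\pi)^{-n}\int_{\R^n}\frac{\hat\mu(\xi)}{P_\eps(\xi)}\,e^{ix\cdot\xi}\,d\xi ,
\]
and $G_\eps\mu\to G_0\mu$ uniformly as $\eps\to 0$, by dominated convergence.

We shall find three potentials $G_0\mu_j$ which are all close to $1$ at the origin, while
each is small on the supports of the other two charges. Such an arrangement is also behind
the failure of the maximum principle in bi-parameter potential theory \cite{AMPS}.

\begin{lemma}
\label{lem:thin}
Let $m\geq 2$, $n\geq 2m+1$ and $b,s>0$. There exists a nonnegative $\mu\in\cic(\R^n)$,
supported in $\{b<|y|<2b,\ z\neq 0\}$, such that
\begin{align*}
{\rm (i)}\quad & G_0\mu(0)\geq \tfrac{9}{10}, \quad\text{and}\quad
G_0\mu\leq\tfrac{11}{10}\ \text{ in }\R^n ;\\
{\rm (ii)}\quad & G_0\mu(y,z)\leq\tfrac1{10}\quad\text{if } |y|\geq 40b \text{ or } |z|\geq s .
\end{align*}
\end{lemma}

\begin{proof}
Let $\phi\geq 0$ be a smooth radial function on $\R^3$, supported in $\{b<|y|<2b\}$, whose
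Newtonian potential $\Phi=(-\Delta_y)^{-1}\phi$ satisfies $\Phi(0)=1$. By Newton's theorem
\[
0\leq\Phi(y)\leq\min\{1,2b/|y|\}.
\]
Let $\psi\geq 0$ be an even smooth function supported in the unit ball of $\R^d$, with
$\int\psi=1$ and $\hat\psi\geq 0$. Put $\psi_t=t^{-d}\psi(\cdot/t)$ and
\[
k_t=(1-\Delta_z)^{1-m}\psi_t , \qquad
c_t=k_t(0)=(2\pi)^{-d}\int_{\R^d}\frac{\hat\psi(t\zeta)}{(1+|\zeta|^2)^{m-1}}\,d\zeta .
\]
Then $|k_t|\leq c_t$. The assumption $n\geq 2m+1$ means that $d\geq 2m-2$, so Fatou's lemma
gives $c_t\to\infty$ as $t\to 0$. The Bessel kernel is bounded away from the origin, hence
$k_t/c_t\to 0$ uniformly on $\{|z|\geq s\}$.

Comparing Fourier transforms we have
\[
\|G_0(\phi\otimes\psi_t)-\Phi\otimes k_t\|_{L^\infty}\leq
\int_{\R^n}\frac{|\hat\phi(\eta)|}{|\eta|^2}\,\hat\psi(t\zeta)\,
\big| |\xi|^{2-2m}-(1+|\zeta|^2)^{1-m}\big|\,d\xi .
\]
Let $R\geq 1$. The integral over $\{|\zeta|\leq R\}$ is at most a constant $C_R$
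independent of $t$. For $|\zeta|\geq R$ the mean value theorem gives
\[
\big| |\xi|^{2-2m}-(1+|\zeta|^2)^{1-m}\big|\leq CR^{-2}(1+|\eta|^2)(1+|\zeta|^2)^{1-m},
\]
so the rest of the integral is at most $CR^{-2}c_t$. Choosing first $R$ large and then $t$
small, we can fix $t$ so that
\begin{equation}
\label{prod}
c_t^{-1}\|G_0(\phi\otimes\psi_t)-\Phi\otimes k_t\|_{L^\infty}\leq\tfrac1{40},
\qquad c_t^{-1}|k_t(z)|\leq\tfrac1{20}\ \text{ for } |z|\geq s .
\end{equation}

It remains to clear a neighbourhood of $\{z=0\}$. Let $\theta\in\cic(\R^d)$ satisfy
$0\leq\theta\leq 1$ and $\theta=1$ near $0$, and let $g_\sigma=\psi_t\,\theta(\cdot/\sigma)$.
As $\sigma\to 0$ we have $\|\hat g_\sigma\|_{L^\infty}\to 0$, while
$\|\hat g_\sigma\|_{L^1}\leq\|\hat\psi_t\|_{L^1}\|\hat\theta\|_{L^1}$. Splitting at
$|\zeta|=R$ as before,
\[
\|G_0(\phi\otimes g_\sigma)\|_{L^\infty}\leq C_R\|\hat g_\sigma\|_{L^\infty}
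+CR^{2-2m}\|\hat g_\sigma\|_{L^1}.
\]
Since $m\geq 2$, the left side is at most $c_t/40$ for small $\sigma$. We then take
$\mu=c_t^{-1}\phi\otimes(\psi_t-g_\sigma)$. By \eqref{prod}, $G_0\mu$ differs from
$c_t^{-1}\Phi\otimes k_t$ by at most $1/20$, and (i), (ii) follow.
\end{proof}

\begin{lemma}
\label{lem:fail}
Let $m\geq 2$ and $n\geq 2m+1$. For all small $\eps>0$ the operator $L_\eps$ violates
\eqref{M}.
\end{lemma}

\begin{proof}
We choose $\mu_1,\mu_2,\mu_3$ successively by Lemma \ref{lem:thin}. For $\mu_j$ we take
$b=40^j$, and $s$ so small that $|z|\geq s$ on the supports of the $\mu_k$ with $k<j$.
Then $G_0\mu_j\leq 1/10$ on $\supp\mu_k$ whenever $k\neq j$: for $k<j$ by the choice of
$s$, and for $k>j$ because $|y|\geq 40^{j+1}$ there. So $\mu=\frac34(\mu_1+\mu_2+\mu_3)$
satisfies
\[
G_0\mu\leq\tfrac{39}{40}\ \text{ on }\supp\mu , \qquad G_0\mu(0)\geq\tfrac{81}{40}.
\]
For small $\eps$ the function $w=1-G_\eps\mu$ is therefore at least $1/80$ on $\supp\mu$,
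and $w(0)<-1$. Let $V=\mu/w$ on $\supp\mu$ and $V=0$ elsewhere. Then $V\in\cV$,
$L_\eps w+Vw=0$ and $w-1\in\cH$. Hence $w=w_V$.
\end{proof}

In the remaining lemmas $L$ is a general operator. The first of them repeats a single
violation of \eqref{M} on a geometric sequence of scales. For a function $\mu$ and $r>0$
we write $\mu^{[r]}=r^{-2m}\mu(\cdot/r)$, so that
\[
F*\mu^{[r]}=(F*\mu)(\cdot/r), \qquad \|\mu^{[r]}\|_{L^1}=r^\alpha\|\mu\|_{L^1}.
\]

\begin{lemma}
\label{lem:iter}
Suppose that $L$ violates \eqref{M}. There exist $c>0$, $q\in(2,\infty)$ and bounded
functions $\nu_N$, $N\geq 1$, supported in $\overline{B_1}$, such that with
$w_N=1-F*\nu_N$ we have
\begin{align*}
{\rm (i)}\quad & \sup\nolimits_N\|\nu_N\|_{L^1}<\infty ;\\
{\rm (ii)}\quad & w_N\sgn\nu_N\geq c/2\quad\text{on }\{\nu_N\neq 0\};\\
{\rm (iii)}\quad & \|w_N\|_{L^q(B_1)}\to\infty\quad\text{as } N\to\infty .
\end{align*}
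\end{lemma}

\begin{proof}
After a translation and a dilation we have $V\in\cV$ supported in $B_1$ with $|w_V(0)|>1$.
Note that $w_V=1-F*(Vw_V)$. For small $c,r_0>0$ let
\[
\mu=Vw_V\ \text{ on }\{|w_V|\geq 2c\}\setminus B_{r_0}, \qquad \mu=0\ \text{ elsewhere},
\]
and put $U=F*\mu$, $w=1-U$. For any measurable set $S$ we have
$\int_S|F(x-x')|dx'\leq C|S|^{2m/n}$. Hence
\[
\|w-w_V\|_{L^\infty}\leq Cc\,\big|B_1\cap\{0<|w_V|<2c\}\big|^{2m/n}+Cr_0^{2m},
\]
where $C$ depends on $V$. The measure appearing here tends to zero with $c$. So we can fix
$c$ with $|w_V(0)|>1+c$, and then $r_0$, in such a way that $|w-w_V|\leq c$. Consequently
\begin{equation}
\label{margin}
w\sgn\mu\geq c\ \text{ on }\{\mu\neq 0\}, \qquad \lambda:=w(0)\ \text{ satisfies }\ |\lambda|>1 .
\end{equation}
In particular $\{\mu\neq 0\}$ has positive measure.

For $0<\rho<\min\{r_0,1/|\lambda|\}$ we define
\[
\nu_N=\sum_{k=0}^{N-1}\lambda^k\mu^{[\rho^k]} .
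\]
The terms have disjoint supports, and (i) holds because $|\lambda|\rho^\alpha<1$. Let
$0\leq k<N$ and $r_0\leq|x|\leq 1$. Since $U(0)=1-\lambda$, we have
$1-\sum_{j<k}\lambda^jU(0)=\lambda^k$, and therefore
\[
w_N(\rho^kx)-\lambda^kw(x)=-\sum_{j<k}\lambda^j\big(U(\rho^{k-j}x)-U(0)\big)
-\sum_{k<j<N}\lambda^jU(\rho^{k-j}x).
\]
The function $U$ is bounded, smooth near the origin and $O(|x|^{-\alpha})$ at infinity,
with $\alpha\geq 1$. So $|U(x')-U(0)|\leq C|x'|$ and $|U(x')|\leq C/|x'|$ for all
$x'\neq0$, and
\[
|w_N(\rho^kx)-\lambda^kw(x)|\leq C|\lambda|^k\sum_{i\geq 1}(|\lambda|\rho)^i ,
\]
with $C$ independent of $k$, $N$ and $\rho$. We fix $\rho$ so small that the right side is
at most $c|\lambda|^k/2$. Then \eqref{margin} gives
\[
w_N\sgn\nu_N\geq\frac c2|\lambda|^k\quad\text{on }\rho^k\{\mu\neq 0\},\qquad 0\leq k<N .
\]
This proves (ii). Taking $k=N-1$, it also proves (iii) for any $q$ with
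$|\lambda|^q\rho^n>1$.
\end{proof}

Next we replace a potential by small holes. This is a classical phenomenon \cite{MK}. We
include a proof, which follows the test function method of Cioranescu and Murat \cite{CM}.

\begin{lemma}
\label{lem:holes}
Let $\Omega$ be a bounded domain, $B\subset\Omega$ an open ball, $f\in\cic(\Omega)$, and let
$V\in\cV$ be supported in $B$. Let $v\in H^m_0(\Omega)$ solve $Lv+Vv=f$ in $\Omega$. There
are finite unions $K_h\subset B$ of disjoint closed balls such that the solutions
$u_h\in H^m_0(\Omega\setminus K_h)$ of $Lu_h=f$ in $\Omega\setminus K_h$ converge to $v$ in
$L^2(\Omega)$ as $h\to 0$.
\end{lemma}

\begin{proof}
Let $E\in\cH$ be obtained by subtracting from $\chi$ its orthogonal projection onto the
closure of $\cic(\R^n\setminus\overline{B_1})$. Then $E$ is a limit in $\cH$ of test
functions equal to $1$ near $\overline{B_1}$, the distribution $LE$ is supported in
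$\overline{B_1}$, and
\[
\kappa:=\langle LE,1\rangle=a(E,\chi)=\|E\|^2>0 .
\]
Divide $\R^n$ into cubes of side $h$. Let $Q_i$ be those on which $V$ has positive
integral, let $x_i$ be their centres, and define $r_i$ by
$\kappa r_i^\alpha=\int_{Q_i}V\,dx$. Then $r_i\leq Ch^{n/\alpha}$. So for small $h$ we have
$r_i<h/12$ and $Q_i\subset B$. We set $K_h=\bigcup_i\overline{B_{r_i}(x_i)}$.

Fix $\theta\in\cic(B_{1/2})$ with $\theta=1$ on $B_{1/4}$ and let
\[
E_i=E\Big(\frac{x-x_i}{r_i}\Big), \qquad W_i=\theta\Big(\frac{x-x_i}{h}\Big)E_i ,
\qquad W=\sum_iW_i .
\]
Multiplication by $\theta((x-x_i)/h)$ is bounded on $\cH$, and by scaling its norm does not
depend on $h$ or $i$. Hence $\|W\|^2\leq C\sum_ir_i^\alpha\leq C$. By \eqref{sob}, applied
to each $W_i$, we have $\|W\|_{L^2}\leq Ch^m$. Thus $W\to 0$ weakly in $H^m_0(\Omega)$.

We have $LW_i=LE_i-g_i$, where $g_i$ is smooth and supported in
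$\{h/4\leq|x-x_i|\leq h/2\}$. By \eqref{decay}, $|g_i|\leq Cr_i^\alpha h^{-n}\leq C$. Since
$\langle LW_i,1\rangle=0$, we also have $\int g_i\,dx=\kappa r_i^\alpha=\int_{Q_i}V\,dx$.
It follows that $g=\sum_ig_i$ tends to $V$ weakly in $L^2(\Omega)$.

The functions $u_h$ are bounded in $H^m_0(\Omega)$. Let $u$ be the weak limit along some
sequence $h\to 0$, and let $\varphi\in\cic(\Omega)$. Both $\varphi(1-W)$ and $\varphi u_h$
belong to $H^m_0(\Omega\setminus K_h)$, so
\[
a(u_h,\varphi)-a(u_h,\varphi W)=\int f\varphi(1-W)\,dx , \qquad
a(\varphi u_h,W)=-\int g\varphi u_h\,dx .
\]
The difference $a(u_h,\varphi W)-a(\varphi u_h,W)$ is a sum of terms
$\int\varphi_{\beta\gamma}\,\partial^\beta u_h\,\partial^\gamma W\,dx$ with fixed test
functions $\varphi_{\beta\gamma}$, where $|\beta|,|\gamma|\leq m$ and $|\beta|+|\gamma|<2m$.
In each term one of the two derivatives converges strongly in $L^2$, so each term tends to
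zero. In the limit we get $a(u,\varphi)+\int Vu\varphi\,dx=\int f\varphi\,dx$, that is
$u=v$.
\end{proof}

\begin{lemma}
\label{lem:insert}
Suppose that $L$ violates \eqref{M} and let $q$ be as in Lemma \ref{lem:iter}. Let $u$
solve \eqref{dir} and let $B\subset\Omega\setminus\supp f$ be an open ball at whose centre
$u$ does not vanish. For every $T>0$ there is a finite union $K\subset B$ of disjoint
closed balls such that the solution $\tilde u$ of \eqref{dir} in $\Omega\setminus K$, with
the same $f$, satisfies $\|\tilde u\|_{L^q(B)}>T$.
\end{lemma}

\begin{proof}
We may assume that $B=B_{4r_1}$ and $u(0)=1$. Let $\nu$ be bounded and supported in
$\overline{B_{r_1}}$. The solution in $H^m_0(\Omega)$ with right side $\nu$ is the
orthogonal projection of $F*\nu$ onto $H^m_0(\Omega)$. We write it as $F*\nu-e$. Fix
$\theta\in\cic(B)$ with $\theta=1$ on $B_{3r_1}$. Then
\[
\|e\|\leq\|(1-\theta)(F*\nu)\|\leq C\|\nu\|_{L^1}.
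\]
Since $Le=0$ in $\Omega$, interior estimates give $|e|\leq C\|\nu\|_{L^1}$ in
$\overline{B_{r_1}}$.

We apply this to $\nu=\nu_N^{[r]}$, where $r\leq r_1$, and set $v=u-F*\nu+e$. Then
$v\in H^m_0(\Omega)$ and $Lv=f-\nu$. In $\overline{B_r}$ we have, by Lemma \ref{lem:iter} (i),
\[
|v-w_N(\cdot/r)|\leq|u-1|+Cr^\alpha .
\]
So we can fix $r$, independently of $N$, such that the left side is at most $c/4$. By Lemma
\ref{lem:iter} (ii), $v\sgn\nu\geq c/4$ on $\{\nu\neq 0\}$. Define $V=\nu/v$ on this set
and $V=0$ elsewhere. Then $V\in\cV$ and $Lv+Vv=f$. By Lemma \ref{lem:iter} (iii) we have
$\|v\|_{L^q(B)}>T$ for large $N$. The $L^q$ norm is lower semicontinuous under convergence
in $L^2$, so Lemma \ref{lem:holes} provides the set $K$.
\end{proof}

\begin{lemma}
\label{lem:domain}
If $L$ violates \eqref{M}, then there exist $q$, $\Omega$ and $u$ with properties
{\rm (i)} and {\rm (ii)} of Theorem \ref{thm1}.
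\end{lemma}

\begin{proof}
Let $q$ be as in Lemma \ref{lem:iter} and fix $f\in\cic(B_{1/2})$ with $\int f\,dx\neq 0$.
We construct domains $B_1=\Omega_0\supset\Omega_1\supset\cdots$ and numbers $\delta_k>0$,
starting with $\delta_0=1/4$. We write
\[
D_k=\{x\in\Omega_k:\ \dist(x,\partial\Omega_k)>\delta_k\}
\]
and denote by $u_k$ the solution of \eqref{dir} in $\Omega_k$. The domain $\Omega_k$ will
be obtained from $\Omega_{k-1}$ by removing finitely many disjoint closed balls contained
in $\Omega_{k-1}\setminus\overline{D_{k-1}}$. Thus $\partial\Omega_{k-1}\subset\partial\Omega_k$.

Once $\Omega_j$ is constructed we choose a countable dense subset $Z_j$ of its boundary.
At step $k$ we treat a point $p_k\in Z_0\cup\dots\cup Z_{k-1}$. By a diagonal enumeration
we arrange that every point of every $Z_j$ is treated infinitely often.

Suppose that $\Omega_{k-1}$ and $\delta_{k-1}$ are given. The function $u_{k-1}$ is
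analytic in the connected set $\Omega_{k-1}\setminus\overline{B_{1/2}}$. It does not vanish
identically there, since otherwise $\int f\,dx=\int Lu_{k-1}\,dx=0$. Hence there is a ball
\[
B\subset B_{1/k}(p_k)\cap\big(\Omega_{k-1}\setminus\overline{D_{k-1}}\big)
\]
at whose centre $u_{k-1}\neq 0$. Lemma \ref{lem:insert} gives
$\Omega_k=\Omega_{k-1}\setminus K$ with $\|u_k\|_{L^q(B_{1/k}(p_k))}>k$. By lower
semicontinuity there is $\tau_k>0$ such that
\begin{equation}
\label{stable}
v\in\cH,\quad \|v-u_k\|\leq\tau_k\quad\Longrightarrow\quad\|v\|_{L^q(B_{1/k}(p_k))}>k .
\end{equation}
Choose $\varphi_k\in\cic(\Omega_k)$ with $\|\varphi_k-u_k\|\leq\tau_k$. Finally choose
$\delta_k\leq\delta_{k-1}/2$, smaller than the radii of all the balls removed so far, and
so small that $D_k$ is connected and contains $\overline{D_{k-1}}\cup\supp\varphi_k$.

Let $\Omega=\bigcup_kD_k$. This is a bounded domain and $D_k\subset\Omega\subset\Omega_k$
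for all $k$. The solution $u$ of \eqref{dir} in $\Omega$ is the orthogonal projection of
$u_k$ onto $H^m_0(\Omega)$, and this space contains $\varphi_k$. So $\|u-u_k\|\leq\tau_k$,
and \eqref{stable} yields
\begin{equation}
\label{large}
\|u\|_{L^q(B_{1/k}(p_k))}>k , \qquad k\geq 1 .
\end{equation}

Let $p\in\partial\Omega$. Then $p\in\overline{\Omega_k}\setminus D_k$, so
$\dist(p,\partial\Omega_k)\leq\delta_k$ for all $k$. Hence every ball $B_r(p)$ contains a
point of some $Z_j$, and so it contains $B_{1/k}(p_k)$ for infinitely many $k$. Property
(ii) now follows from \eqref{large}.

Every point of $\partial\Omega_k$ lies in a closed ball of radius $\delta_k$ which is
disjoint from $\Omega_k$. So $\overline{B_t(p)}\setminus\Omega$ contains such a ball when
$t\geq 3\delta_k$, and by the Sobolev inequality its capacity is at least
$\delta_k^\alpha/C$. The intervals $(3\delta_k,6\delta_k)$, $k\geq1$, are disjoint, and each
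contributes at least a fixed positive amount to the integral in \eqref{wiener}. This proves
property (i).
\end{proof}

\noindent
{\bf\em Proof of Theorem \ref{thm1}.}
Up to a positive factor, the fundamental solution of $L_\eps$ is the convolution of the
positive kernels $|x|^{2m-2-n}$ and $(|y|^2+|z|^2/\eps)^{(2-n)/2}$. The integral converges
for $x\neq 0$ because $n>2m$, so this fundamental solution is positive. The remaining
assertions follow from Lemmas \ref{lem:fail} and \ref{lem:domain}. $\hfill\Box$

\section{Boundary regularity II}
\label{sec2}

We now turn to Theorem \ref{thm2}. Condition \eqref{M} concerns only one solution for each
potential, and the task is to deduce from it a bound for all local solutions. We begin with
solutions generated by distant sources. In this section constants never depend on the
potential.

\begin{lemma}
\label{lem:far}
Assume \eqref{M}. There exist $R\geq 3$ and $C>0$ such that, with $Y=\{R<|x|<2R\}$,
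\[
\|R_Vg\|_{L^\infty(\R^n)}\leq C\|g\|_{L^\infty}
\]
for all $V\in\cV$ supported in $B_1$ and all bounded $g$ which vanish outside $Y$.
\end{lemma}

\begin{proof}
By \eqref{contr} we have $\|1-w_V\|=\|R_V(V\chi)\|\leq\|\chi\|$. So by \eqref{decay} we can
fix $R$, independently of $V$, such that $w_V\geq 1/2$ on $Y$.

By linearity we may assume that $0\leq g\leq 1$. The function $v=R_Vg$ satisfies
$\|v\|\leq C$ and $Lv=g$ outside $\overline{B_1}$. Hence $|v|\leq C_1$ on $Y$, by interior
estimates. It follows that $w=w_V-v/(4C_1)$ is at least $1/4$ on $Y$. Let $W=g/(4C_1w)$ on
$Y$ and $W=0$ elsewhere. Then $W\in\cV$ and $Lw+(V+W)w=0$, so $w=w_{V+W}$. Applying
\eqref{M} to $V$ and to $V+W$ we get $|v|\leq 8C_1$ in $\R^n$.
\end{proof}

\begin{lemma}
\label{lem:local}
Assume \eqref{M}. There is $C>0$ such that
\[
|u(0)|\leq C\|u\|_{L^2(B_1)}
\]
whenever $V\in\cV$ and $u\in H^m(B_1)$ solves $Lu+Vu=0$ in $B_1$.
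\end{lemma}

\begin{proof}
Fix $N$ and let $M$ be the best constant in this inequality among the potentials with
$V\leq N$. It is finite by interior regularity, and we must bound it independently of $N$.
Rescaling $B_{1/2}$ to $B_1$ decreases the supremum of the potential, so for $V\leq N$
\begin{equation}
\label{half}
Le+Ve=0\ \text{ in } B_{1/2}\quad\Longrightarrow\quad |e(0)|\leq CM\|e\|_{L^2(B_{1/2})}.
\end{equation}
Let $V\leq N$ and let $u$ be a solution with $\|u\|_{L^2(B_1)}=1$. The potential term has a
favourable sign in the usual proof of the Caccioppoli inequality, which therefore gives
\begin{equation}
\label{cacc}
\int_{B_{3/4}}\big(|\nabla^mu|^2+Vu^2\big)\,dx\leq C .
\end{equation}
Let $J$ be a large integer. Constants denoted by $C_J$ may depend on $J$, those denoted by
$C$ may not, and none depends on $N$.

\smallskip\noindent
{\em Removing the potential from a shell.}
Let $\delta=1/(8J)$ and divide $B_{3/4}\setminus B_{1/2}$ into $J$ shells of width
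$2\delta$. By \eqref{cacc} one of them, say $A=\{r-\delta<|x|<r+\delta\}$, satisfies
\begin{equation}
\label{shell}
\int_A\big(|\nabla^mu|^2+Vu^2\big)\,dx\leq C/J .
\end{equation}
Let $V'=V$ in $B_r$ and $V'=0$ elsewhere, and let $e\in H^m_0(B_{r+\delta})$ solve
\[
Le+V'e=(V-V')u\quad\text{in } B_{r+\delta}.
\]
Take a smooth $\theta$ with $0\leq\theta\leq 1$, $\theta=0$ in $B_{r-\delta}$, $\theta=1$
outside $B_r$ and $|\nabla^j\theta|\leq C\delta^{-j}$ for $j\leq m$. The derivatives of $e$
of order less than $m$ vanish on the outer boundary of $A$. So the Poincar\'e inequality
along radii gives $\|\nabla^je\|_{L^2(A)}\leq C\delta^{m-j}\|e\|$, and hence
$\|\theta e\|\leq C\|e\|$. The function $\theta e\in H^m_0(B_1)$ vanishes outside $A$, and
$(V-V')e=(V-V')\theta e$. Using the equation for $u$ and then \eqref{shell}, we obtain
\begin{align*}
\|e\|^2+\int V'e^2dx&=\int(V-V')u\,\theta e\,dx=-a(u,\theta e)-\int V'u\,\theta e\,dx\\
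&\leq CJ^{-1/2}\Big(\|e\|^2+\int V'e^2dx\Big)^{1/2}.
\end{align*}
Thus $\|e\|\leq CJ^{-1/2}$. Since $Le+Ve=0$ in $B_{1/2}$, \eqref{half} gives
\begin{equation}
\label{e1}
|e(0)|\leq CMJ^{-1/2}.
\end{equation}

The function $v=u+e$ solves $Lv+V'v=0$ in $B_{r+\delta}$, and its $L^2$ norm there is at
most $C$. In particular $Lv=0$ for $r<|x|<r+\delta$. Let
$\theta_1\in\cic(B_{r+2\delta/3})$ be equal to $1$ on $B_{r+\delta/3}$. Then
$\theta_1v=R_{V'}g$, where by interior estimates
\begin{equation}
\label{g}
\supp g\subset\{r+\delta/3\leq|x|\leq r+2\delta/3\}, \qquad \|g\|_{L^\infty}\leq C_J .
\end{equation}

\smallskip\noindent
{\em Moving the source.}
We use the duality argument for Runge approximation, as in \cite{Mal}. Let $X$ be the space
of restrictions to $B_r$ of the functions $F*g'$, where $g'$ is bounded and vanishes
outside $Y$. A continuous functional on $H^m(B_r)$ defines a distribution $S$ supported in
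$\overline{B_r}$. If it annihilates $X$, then $F*S=0$ in $Y$. By analyticity $F*S=0$
outside $\overline{B_r}$, and so the functional annihilates $F*g$ as well. By the
Hahn--Banach theorem $F*g$ lies in the closure of $X$.

The functions $F*g$, with $g$ as in \eqref{g}, form a relatively compact subset of
$H^m(B_r)$, and $r$ takes only $J$ possible values. Approximating the members of a finite
net, we see that there is $g'$ vanishing outside $Y$ such that $\varphi=F*(g-g')$ satisfies
\[
\|\varphi\|_{H^m(B_r)}\leq J^{-1/2}, \qquad \|g'\|_{L^\infty}\leq C_J .
\]
Let $\tilde\varphi\in\cH$ agree with $\varphi$ on $B_r$ and satisfy
$\|\tilde\varphi\|\leq CJ^{-1/2}$. We have
\[
R_{V'}(g-g')=\varphi-R_{V'}(V'\tilde\varphi).
\]
By \eqref{contr} and \eqref{sob} the norm of this function in $L^2(B_{1/2})$ is at most
$CJ^{-1/2}$. It solves the equation in \eqref{half}, so
\begin{equation}
\label{e2}
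|R_{V'}(g-g')(0)|\leq CMJ^{-1/2}.
\end{equation}

Finally, $u(0)=-e(0)+R_{V'}(g-g')(0)+R_{V'}g'(0)$. By \eqref{e1}, \eqref{e2} and Lemma
\ref{lem:far} we get $|u(0)|\leq CMJ^{-1/2}+C_J$. We take the supremum over $u$ and $V$,
and fix $J$ so that $CJ^{-1/2}\leq 1/2$. This gives $M\leq 2C_J$.
\end{proof}

\noindent
{\bf\em Proof of Theorem \ref{thm2}.}
Clearly (ii) implies (iii). Also (iv) implies (v), because the boundary of a bounded domain
has positive capacity. If (i) fails, Lemma \ref{lem:domain} gives the last assertion of the
theorem and shows that (iii) and (v) both fail. It remains to deduce (ii) and (iv) from (i).

Assume (i) and denote by $u_f$ the solution of \eqref{dir}. We claim that for every ball
$B_r(x)\subset\R^n$ which does not meet $\supp f$,
\begin{equation}
\label{mv}
\|u_f\|_{L^\infty(B_{r/2}(x))}\leq Cr^{-n/2}\|u_f\|_{L^2(B_r(x))},
\end{equation}
where $C$ depends only on $L$. By Lemma \ref{lem:local}, translated and rescaled,
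\eqref{mv} holds for $R_Vf$ in place of $u_f$, for any $V\in\cV$. Moreover \eqref{mv} is
preserved under convergence in $L^2_{\rm loc}$. Suppose that $\Omega$ is smooth, and let
$V_j=j$ on $B_j\setminus\Omega$ and $V_j=0$ elsewhere. The functions $v_j=R_{V_j}f$ satisfy
$\|v_j\|^2+\int V_jv_j^2\,dx\leq C(f)$. So every weak limit of them vanishes almost
everywhere outside $\Omega$, belongs to $H^m_0(\Omega)$, and equals $u_f$. This proves the
claim for smooth domains. The general case follows by exhausting $\Omega$ by smooth
subdomains, since the corresponding solutions converge to $u_f$ in $\cH$.

\smallskip\noindent
{\em Proof of {\rm (ii)}.}
Let $x\neq x'$ be points of $\Omega$ and $r=|x-x'|/3$. For $g\in\cic(\Omega\cap B_r(x))$,
\eqref{sob} gives $\|u_g\|\leq Cr^m\|g\|_{L^2}$. So by \eqref{mv} and \eqref{sob},
\[
\|u_g\|_{L^\infty(B_{r/2}(x'))}\leq Cr^{2m-n/2}\|g\|_{L^2}.
\]
Let $f\in\cic(\Omega\cap B_{r/2}(x'))$. Since $\int u_fg\,dx=\int u_gf\,dx$, we get
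$\|u_f\|_{L^2(B_r(x))}\leq Cr^{2m-n/2}\|f\|_{L^1}$. A second application of \eqref{mv} gives
$|u_f(x)|\leq Cr^{2m-n}\|f\|_{L^1}$. Letting $f$ tend to the Dirac mass at $x'$ we obtain
(ii).

\smallskip\noindent
{\em Proof of {\rm (iv)}.}
We use the following result \cite[Theorem 6.2.1]{AH}. If $u\in H^m(\R^n)$ and $\tilde u$ is
its quasicontinuous representative, then
\[
\lim_{r\to 0}r^{-n}\int_{B_r(p)}|u-\tilde u(p)|^2dx=0
\]
for all $p$ outside a set of zero capacity. If $u\in H^m_0(\Omega)$, then $\tilde u$ is,
outside a set of zero capacity, the pointwise limit of a sequence in $\cic(\Omega)$. So
$\tilde u=0$ on $\partial\Omega$ except on a set of zero capacity. Together with \eqref{mv}
this shows that, for each $f$, the solution $u_f$ tends to zero at all boundary points
outside a set of zero capacity.

Apply this to a countable family of functions $f$ which is dense in $\cic(\Omega)$ for the
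supremum norm. The union of the exceptional sets has zero capacity. By (ii) we have
$\|u_f\|_{L^\infty}\leq C(\Omega)\|f\|_{L^\infty}$, so every boundary point outside this
union is regular. $\hfill\Box$

\end{document}
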